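# A short proof of Qin's theorems on eventually homological isomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin characterised when the functor $j^*$ in a recollement $(\mathcal DB,\mathcal DA,\mathcal DC)$ is an eventually homological isomorphism. Qin also proved that $A$ and $C$ then have equivalent singularity categories, and that they share Gorensteinness and the condition Fg. We prove both theorems from one condition, that $i_*i^*(A/\operatorname{rad}A)$ is perfect, and one long exact sequence. We need no ladders, no recollements of tensor product algebras and no singular equivalences of Morita type. The proof for Fg does not use Gorensteinness.

## 1. Introduction

Let $k$ be a field. The algebras $A,B,C,R$ are finite dimensional over $k$, modules are right modules, and functors are $k$-linear triangle functors. We write $\mathcal DR$ for the unbounded derived category, $\otimes_R$ for the **derived** tensor product, and $R^e=R^{\rm op}\otimes_kR$.

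Fix a recollement $(\mathcal DB,\mathcal DA,\mathcal DC)$. Thus $i_*:\mathcal DB\to\mathcal DA$ and $j^*:\mathcal DA\to\mathcal DC$ have adjoints
$$i^*\dashv i_*\dashv i^!,\qquad j_!\dashv j^*\dashv j_*,$$
the functors $i_*,j_!,j_*$ are fully faithful, and $j^*i_*=0$. Put
$$L=i_*i^*,\qquad S=A/\operatorname{rad}A.$$
Of the two recollement triangles we need only
$$j_!j^*M\longrightarrow M\longrightarrow LM\longrightarrow . \tag{1}$$

The functor $j^*$ is an *eventually homological isomorphism* if there is an integer $t$ such that
$$\operatorname{Hom}_{\mathcal DA}(M,N[n])\cong\operatorname{Hom}_{\mathcal DC}(j^*M,j^*N[n])$$
as abelian groups, for all $M,N\in\operatorname{mod}A$ and all $n>t$. These isomorphisms are not assumed to be natural.

An algebra $R$ is *Gorenstein* if it has finite injective dimension over itself on both sides. Its *singularity category* is $\mathcal D^b(\operatorname{mod}R)/K^b(\operatorname{proj}R)$. It *satisfies Fg* if $\mathrm{HH}^*(R)$ is noetherian and $\operatorname{Ext}^*_R(R/\operatorname{rad}R,R/\operatorname{rad}R)$ is a finitely generated $\mathrm{HH}^*(R)$-module.

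**Theorem A.** *Suppose that the recollement is standard, that is, $i^*\cong-\otimes_AY$ and $j_!\cong-\otimes_CX$ for bounded complexes of bimodules ${}_AY_B$ and ${}_CX_A$. Put $X^*=\operatorname{RHom}_A(X,A)$ and $Y^*=\operatorname{RHom}_B(Y,B)$. The following are equivalent.*

- (a) *$j^*$ is an eventually homological isomorphism.*
- (b) *$\operatorname{gl.dim}B<\infty$, and ${}_AY$ and $Y^*_A$ are perfect.*
- (b′) *$\operatorname{gl.dim}B<\infty$, and ${}_CX$ and $X^*_C$ are perfect.*

*If $A/\operatorname{rad}A$ is separable over $k$, they are also equivalent to:*

- (c) *$\operatorname{RHom}_B(Y,Y)$ is perfect over $A^e$.*

**Theorem B.** *Let the recollement be arbitrary, and suppose that $j^*$ is an eventually homological isomorphism.*

- (a) *$A$ is Gorenstein if and only if $C$ is.*
- (b) *$j^*$ induces a triangle equivalence between the singularity categories of $A$ and $C$.*
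- (c) *If $A/\operatorname{rad}A$ is separable over $k$, then $A$ satisfies Fg if and only if $C$ does.*

Separability is automatic when $k$ is algebraically closed. These statements therefore contain Theorems A and B of [Q1].

### Previous proofs

Both theorems are due to Qin [Q1]. They follow work of Nagase [Na] and of Psaroudakis, Skartsæterhagen and Solberg [PSS] on idempotents. I know of three treatments.

1. The original proof [Q1] uses the restriction criteria of [AKLY] and Han's recollements of tensor product algebras [H]. It extends the recollement to a ladder and applies a theorem of Qin and Han [QH] for Gorensteinness. For Fg it also uses that Fg implies Gorensteinness, that Gorensteinness passes to $A^e$, and a comparison result from [PSS].

2. In [Q2, §3], Qin reproves B(c) by constructing a singular equivalence of Morita type with level. This proof uses Theorems 1 and 3 of [Q1] and the fact that Fg implies Gorensteinness. It then applies Skartsæterhagen's theorem [Sk, Theorem 7.4] that such equivalences between Gorenstein algebras preserve Fg. It allows either $A/\operatorname{rad}A$ or $B/\operatorname{rad}B$ to be separable; the second variant is not treated here.

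3. Han, Qin and Wang [HQW] develop a general theory in which the isomorphisms are required to be induced by the functor. They characterise standard eventually homological isomorphisms by "$\otimes$-(co)perfect" complexes of bimodules, and they transfer Gorensteinness. Their transfer of Fg [HQW, Theorem 10] again rests on [Sk, Theorem 7.4].

### What is new

The contribution is the proof. It is organised around the condition

> **(P)** $LS$ is a perfect complex of $A$-modules.

There are three simplifications.

- **Only the six given functors are used for Theorem A and B(a), (b).** These results follow by testing whether graded Hom spaces are finite dimensional.
- **Gorenstein theory disappears from B(c).** The arguments in [Q1] and [Sk] compare Ext algebras by changing both variables, and this requires finite injective dimensions. We use adjunction and change only the first variable. The same exact sequence then handles both Ext and Hochschild cohomology.
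- **Naturality is never needed.** Lemma 1 of [Q1] extends the given isomorphisms from modules to complexes by truncation, which presupposes compatibility with long exact sequences. We apply the hypothesis to modules only, and deduce that $j^*$ itself induces isomorphisms in high degrees.

Several ingredients are known, and we reprove them. Lemma 1 is standard; compare [AKLY, Lemma 2.4]. For Lemma 3 see [D, Lemma 3.5] and [HQW, §2.3]. Lemma 4 replaces [PSS, Proposition 6.3], and Lemma 5 is [So, Proposition 10.3]. For a standard recollement, (P) says that the cone of the bimodule counit is $\otimes$-perfect in the sense of [HQW]. Describing homological properties by eventual vanishing of Hom is the viewpoint of [KPV]. Comparing two Hochschild cohomology rings through the endomorphisms of a bimodule is an idea of Keller [K2]; for recollements see [KN] and [H].

## 2. Preliminaries

Write $S_R=R/\operatorname{rad}R$ and $(-)^\vee=\operatorname{Hom}_k(-,k)$. We use three thick subcategories of $\mathcal DR$:
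$$\mathcal D^b(R)=\operatorname{thick}(S_R),\qquad \operatorname{per}R=\operatorname{thick}(R),\qquad \operatorname{coper}R=\operatorname{thick}(R^\vee).$$
The first consists of the complexes with finite dimensional total cohomology. The other two are $K^b(\operatorname{proj}R)$ and $K^b(\operatorname{inj}R)$, and their objects are called *perfect* and *coperfect*. Thus $R$ is Gorenstein exactly when $\operatorname{per}R=\operatorname{coper}R$.

Besides resolutions and tensor–Hom adjunction, we use the following textbook facts [K1, §§4–6], [Ne].

- **(F1)** The compact objects of $\mathcal DR$ are the perfect complexes, and $\operatorname{thick}(G)=\operatorname{per}R$ for every compact generator $G$.
- **(F2)** The functor $(-)^*=\operatorname{RHom}_R(-,R)$ is a duality from $\operatorname{per}R$ to $\operatorname{per}R^{\rm op}$. If $U_R$ is perfect, then $N\otimes_RU^*\cong\operatorname{RHom}_R(U,N)$ naturally, and compatibly with left actions on $U$ and $N$.
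- **(F3)** Restriction along a quasi-isomorphism of dg algebras is an equivalence of derived categories. For a complex of bimodules ${}_CX_A$, the functor $-\otimes_CX$ is fully faithful if $X_A$ is perfect and $C\to\operatorname{RHom}_A(X,X)$ is a quasi-isomorphism.

Put $\operatorname{Hom}^n(M,N)=\operatorname{Hom}(M,N[n])$ and
$$\operatorname{Hom}^*(M,N)=\bigoplus_{n\in\mathbb Z}\operatorname{Hom}^n(M,N),\qquad h(M,N)=\dim_k\operatorname{Hom}^*(M,N).$$
We write $\operatorname{End}^*(M)=\operatorname{Hom}^*(M,M)$. If one variable is fixed, the condition $h(M,N)<\infty$ defines a thick subcategory in the other. We refer to this as *dévissage*.

**Lemma 1.** *For any $M\in\mathcal DR$,*
$$\begin{aligned}
M\text{ is perfect}&\iff h(M,S_R)<\infty\iff h(M,N)<\infty\ \text{ for all }N\in\mathcal D^b(R),\\
M\text{ is coperfect}&\iff h(S_R,M)<\infty\iff h(N,M)<\infty\ \text{ for all }N\in\mathcal D^b(R).
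\end{aligned}$$

*Proof.* In the first line, dévissage leaves only the implication from the last condition to the first. Taking $N=R^\vee$ shows that $M\in\mathcal D^b(R)$. So $M$ has a minimal projective resolution $P$ with finitely generated terms. The complex $\operatorname{Hom}_R(P,S_R)$ has zero differential, so $h(M,S_R)<\infty$ forces $P$ to be bounded. The second line is dual, using $N=R$ and a minimal injective resolution. ∎

We need two observations about an adjoint pair $F\dashv G$, where $F:\mathcal DR\to\mathcal DR'$.

First, **if $F$ preserves $\operatorname{per}$, then $G$ preserves $\mathcal D^b$**, because $H^*(GN)=\operatorname{Hom}^*(FR,N)$. In a recollement, $i_*$ and $j^*$ preserve coproducts, so their left adjoints preserve compact objects. Hence
$$i^*\text{ and }j_!\text{ preserve }\operatorname{per},\qquad i_*\text{ and }j^*\text{ preserve }\mathcal D^b. \tag{2}$$

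Second, complete the counit to a triangle $FGM\to M\to K\to$. Applying $\operatorname{Hom}^*(-,N)$ and adjunction gives an exact sequence
$$\operatorname{Hom}^n(K,N)\to\operatorname{Hom}^n(M,N)\xrightarrow{\ G\ }\operatorname{Hom}^n(GM,GN)\to\operatorname{Hom}^{n+1}(K,N). \tag{3}$$
Call a linear map *almost bijective* if its kernel and cokernel are finite dimensional. By (3), if $h(K,N)<\infty$, then $G$ is almost bijective on $\operatorname{Hom}^*(M,N)$. For the pair $j_!\dashv j^*$ we have $K=LM$.

## 3. Proof of Theorem A

**Proposition 2.** *For any recollement, each of the following is equivalent to* (P).

- (i) *$j^*$ is an eventually homological isomorphism.*
- (ii) *$\operatorname{gl.dim}B<\infty$, $i^*$ preserves $\mathcal D^b$, and $i_*$ preserves $\operatorname{per}$.*
- (iii) *$\operatorname{gl.dim}B<\infty$, $j_!$ preserves $\mathcal D^b$, and $j^*$ preserves $\operatorname{per}$.*

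*Proof.* **(i) ⇒ (ii).** Between objects of $\mathcal D^b$, the spaces $\operatorname{Hom}^n$ are finite dimensional and vanish for $n\ll0$. So (i) and (2) give
$$h(M,N)<\infty\iff h(j^*M,j^*N)<\infty\qquad(M,N\in\operatorname{mod}A). \tag{4}$$
Let $T=i_*S_B\in\mathcal D^b(A)$. Cut off a projective and an injective resolution of $T$ beyond its cohomology. This gives triangles
$$P\to T\to M[n]\to\qquad\text{and}\qquad N[-n]\to T\to I\to$$
with $P$ perfect, $I$ coperfect and $M,N\in\operatorname{mod}A$. Since $j^*T=0$, we have $j^*M\in\operatorname{thick}(j^*A)$ and $j^*N\in\operatorname{thick}(j^*(A^\vee))$. Apply (4), then dévissage, then (4) again:
$$\begin{aligned}
h(A,S)<\infty&\ \Rightarrow\ h(j^*A,j^*S)<\infty\ \Rightarrow\ h(j^*M,j^*S)<\infty\ \Rightarrow\ h(M,S)<\infty,\\
h(S,A^\vee)<\infty&\ \Rightarrow\ h(j^*S,j^*(A^\vee))<\infty\ \Rightarrow\ h(j^*S,j^*N)<\infty\ \Rightarrow\ h(S,N)<\infty.
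\end{aligned}$$
By Lemma 1 and the two triangles, $T$ is perfect and coperfect. The three assertions of (ii) follow:

- $h(S_B,S_B)=h(T,T)<\infty$, so $S_B$ is perfect and $\operatorname{gl.dim}B<\infty$.
- $h(i^*S,S_B)=h(S,T)<\infty$, so $i^*S$ is perfect and $i^*$ preserves $\mathcal D^b$.
- $i_*B\in\operatorname{thick}(T)\subseteq\operatorname{per}A$.

**(ii) ⇒ (P).** We have $i^*S\in\mathcal D^b(B)=\operatorname{per}B$. Apply $i_*$.

**(P) ⇒ (i).** Choose $t$ with $\operatorname{Hom}^n(LS,S)=0$ for $n>t$. Every simple module is a summand of $S$. Induction on lengths therefore gives $\operatorname{Hom}^n(LM,N)=0$ for all $M,N\in\operatorname{mod}A$ and $n>t$. By (3), $j^*$ is bijective on $\operatorname{Hom}^n(M,N)$ for $n>t$.

**(P) ⇒ (iii).** We have shown that (P) implies (ii), so $\operatorname{gl.dim}B<\infty$. By (P), $L$ sends $\mathcal D^b(A)$ into $\operatorname{per}A$. By (1), $j_!j^*$ then preserves both $\operatorname{per}$ and $\mathcal D^b$. The functor $j_!$ is fully faithful and preserves coproducts, so it reflects compactness. Hence $j^*$ preserves $\operatorname{per}$. Its right adjoint $j_*$ therefore preserves $\mathcal D^b$, and so does $j_!\cong(j_!j^*)j_*$.

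**(iii) ⇒ (P).** By (iii) and (2), $j_!j^*$ preserves $\operatorname{per}$ and $\mathcal D^b$. By (1), so does $L$. The object $i^*A$ is a compact generator of $\mathcal DB$, because $\operatorname{Hom}^*(i^*A,N)=H^*(i_*N)$. Hence (F1) gives
$$\operatorname{thick}(i^*A)=\operatorname{per}B=\mathcal D^b(B).$$
Since $h(i^*A,i^*S)=h(A,LS)<\infty$, dévissage gives $h(B,i^*S)<\infty$. Thus $i^*S\in\mathcal D^b(B)=\operatorname{thick}(i^*A)$, and so $LS\in\operatorname{thick}(LA)\subseteq\operatorname{per}A$. ∎

The next lemma is the only place where separability is used.

**Lemma 3.** *Suppose that $A/\operatorname{rad}A$ is separable. Then $E\in\mathcal D(A^e)$ is perfect if and only if $S\otimes_AE$ is perfect over $A$.*

*Proof.* As a left module, $S^\vee\cong A/\operatorname{rad}A$. So the bimodule $\operatorname{Hom}_k(S,S)=S^\vee\otimes_kS$ is isomorphic to $(A/\operatorname{rad}A)^e$, which is $S_{A^e}$ by separability. Adjunction gives
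$$h(E,S_{A^e})=h(E,\operatorname{Hom}_k(S,S))=h(S\otimes_AE,S).$$
Now apply Lemma 1 over $A^e$ and over $A$. ∎

*Proof of Theorem A.* By uniqueness of adjoints, $i_*\cong\operatorname{RHom}_B(Y,-)$ and $j^*\cong\operatorname{RHom}_A(X,-)$. Thus $Y^*_A\cong i_*B$ and $X^*_C\cong j^*A$.

We have $(M\otimes_AY)^\vee\cong\operatorname{RHom}_{A^{\rm op}}(Y,M^\vee)$. By Lemma 1 over $A^{\rm op}$, the complex ${}_AY$ is therefore perfect if and only if $i^*$ preserves $\mathcal D^b$. Likewise, ${}_CX$ is perfect if and only if $j_!$ preserves $\mathcal D^b$. So (a), (b), (b′) are conditions (i), (ii), (iii) of Proposition 2.

Finally, $Y_B\cong i^*A$ is perfect, so (F2) gives
$$S\otimes_A\operatorname{RHom}_B(Y,Y)\cong S\otimes_AY\otimes_BY^*\cong LS.$$
By Lemma 3, condition (c) is equivalent to (P). ∎

## 4. Proof of Theorem B

Assume that $j^*$ is an eventually homological isomorphism. By Proposition 2 and (2), both $j_!$ and $j^*$ preserve $\operatorname{per}$ and $\mathcal D^b$. Moreover, $LM$ is perfect for every $M\in\mathcal D^b(A)$. From $j^*j_!\cong\mathrm{id}$ and (3) we obtain:

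> **(★)** The functor $j^*:\mathcal D^b(A)\to\mathcal D^b(C)$ is essentially surjective, and it is almost bijective on $\operatorname{Hom}^*(M,N)$ for all $M,N\in\mathcal D^b(A)$.

*Proof of B(a).* By (★) and Lemma 1, an object $M\in\mathcal D^b(A)$ is perfect if and only if $j^*M$ is, and coperfect if and only if $j^*M$ is. As $j^*$ is essentially surjective, $\operatorname{per}A=\operatorname{coper}A$ if and only if $\operatorname{per}C=\operatorname{coper}C$. ∎

*Proof of B(b).* Both $j_!$ and $j^*$ descend to the singularity categories. The unit $\mathrm{id}\to j^*j_!$ is invertible. The counit $j_!j^*M\to M$ becomes invertible because its cone $LM$ is perfect. ∎

For B(c) we need two elementary lemmas. Hochschild cohomology is graded commutative, so it is enough to consider right modules over it.

**Lemma 4.** *Let $\rho:H\to H'$ be an almost bijective homomorphism of arbitrary $k$-algebras.*

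1. *$H$ is right noetherian if and only if $H'$ is.*
2. *Suppose that they are, and let $U\to U'$ be an almost bijective $H$-linear map from an $H$-module to an $H'$-module. Then $U$ is finitely generated over $H$ if and only if $U'$ is finitely generated over $H'$.*

*Proof.* The $H$-module $H'$ is finitely generated. This gives "only if" in part 1. It also shows that $U'$ is finitely generated over $H'$ exactly when it is so over $H$, which gives part 2.

Now let $H'$ be right noetherian. Since $\ker\rho$ is finite dimensional, we may assume that $H\subseteq H'$. Given a right ideal $I$ of $H$, choose $x_1,\dots,x_r\in I$ that generate $IH'$. Then
$$\textstyle\sum x_iH\ \subseteq\ I\ \subseteq\ \sum x_iH'.$$
The first term has finite codimension in the last, so $I$ is finitely generated. ∎

Recall that $f\in\mathrm{HH}^*(R)=\operatorname{End}^*_{R^e}(R)$ acts on $M\in\mathcal DR$ by $M\otimes_Rf\in\operatorname{End}^*(M)$.

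**Lemma 5.** *$R$ satisfies Fg if and only if $\mathrm{HH}^*(R)$ is noetherian and $\operatorname{End}^*(M)$ is finitely generated over it for all $M\in\mathcal D^b(R)$.*

*Proof.* For "if", take $M=S_R$. For "only if", note that the maps $M\otimes_Rf$ commute with all homogeneous morphisms up to the Koszul sign. So the long exact sequences of $\operatorname{Hom}^*$ are $\mathrm{HH}^*(R)$-linear, up to sign. As $\mathrm{HH}^*(R)$ is noetherian, finite generation of $\operatorname{Hom}^*(M,N)$ defines a thick subcategory in each variable. It holds for $M=N=S_R$, hence on all of $\mathcal D^b(R)$. ∎

*Proof of B(c).* **Step 1. We may assume that $j_!=-\otimes_CX$.** This is Keller's usual argument, and it is unnecessary for a standard recollement.

Represent $j_!C$ by a bounded complex $P$ of finitely generated projectives. Its dg endomorphism algebra $\mathcal E$ has cohomology $C$, concentrated in degree $0$. Thus $\Gamma=\tau^{\le0}\mathcal E$ maps quasi-isomorphically to both $\mathcal E$ and $C$. By (F3), the dg $\Gamma$-$A$-bimodule $P$ is quasi-isomorphic to a complex $X$ of $C$-$A$-bimodules. By construction, $X_A\cong j_!C$ and
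$$C\longrightarrow\operatorname{End}^*_A(X)\quad\text{is bijective.} \tag{5}$$
By (F3) again, $-\otimes_CX$ is fully faithful. Its essential image, like that of $j_!$, is the localising subcategory generated by $P$. Hence $-\otimes_CX\cong j_!\Phi$ for an autoequivalence $\Phi$ of $\mathcal DC$.

Replace $j_!,j^*,j_*$ by $j_!\Phi,\ \Phi^{-1}j^*,\ j_*\Phi$. The new recollement has the same $L$, so (P), and hence (★), still hold. Put $W=X^*$, a complex of $A$-$C$-bimodules. By (F2), we now have $j^*\cong-\otimes_AW$.

**Step 2. Comparison of Hochschild cohomology.** Consider the homomorphisms of graded algebras
$$\mathrm{HH}^*(A)\xrightarrow{\ \alpha\ }\operatorname{End}^*_{A^{\rm op}\otimes_kC}(W)\xleftarrow{\ \beta\ }\mathrm{HH}^*(C),\qquad \alpha(f)=f\otimes_AW,\quad\beta(g)=W\otimes_Cg.$$

*The map $\beta$ is bijective.* The functor $W\otimes_C-:\mathcal D(C^e)\to\mathcal D(A^{\rm op}\otimes_kC)$ is left adjoint to $\operatorname{RHom}_{A^{\rm op}}(W,-)$. Under this adjunction, $\beta$ is composition with the unit $C\to\operatorname{RHom}_{A^{\rm op}}(W,W)$. On cohomology, this unit is the bijection (5) followed by the duality in (F2). So the unit is invertible.

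*The map $\alpha$ is almost bijective.* The adjunction $-\otimes_CX\dashv-\otimes_AW$ also holds between $\mathcal D(A^{\rm op}\otimes_kC)$ and $\mathcal D(A^e)$. Its counit at $A$ is evaluation. Complete this to a triangle in $\mathcal D(A^e)$:
$$W\otimes_CX\longrightarrow A\longrightarrow E\longrightarrow .$$
Applying $S\otimes_A-$ turns the first map into the counit $j_!j^*S\to S$. Hence $S\otimes_AE\cong LS$. By (P) and Lemma 3, $E$ is perfect over $A^e$, so $h(E,A)<\infty$. Now apply (3) with $G=-\otimes_AW$ and $M=N=A$.

It follows that
$$\rho=\beta^{-1}\alpha:\mathrm{HH}^*(A)\longrightarrow\mathrm{HH}^*(C)$$
is an almost bijective homomorphism of graded algebras satisfying $f\otimes_AW=W\otimes_C\rho(f)$.

**Step 3. Conclusion.** Tensor the last identity on the left with $M\in\mathcal D^b(A)$. By associativity,
$$j^*(M\otimes_Af)=(j^*M)\otimes_C\rho(f).$$
So the ring homomorphism $j^*:\operatorname{End}^*(M)\to\operatorname{End}^*(j^*M)$ is $\mathrm{HH}^*(A)$-linear. It is almost bijective by (★).

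By Lemma 4, $\mathrm{HH}^*(A)$ is noetherian if and only if $\mathrm{HH}^*(C)$ is. In that case, $\operatorname{End}^*(M)$ is finitely generated over $\mathrm{HH}^*(A)$ if and only if $\operatorname{End}^*(j^*M)$ is finitely generated over $\mathrm{HH}^*(C)$. Every object of $\mathcal D^b(C)$ is isomorphic to some $j^*M$ with $M\in\mathcal D^b(A)$, so Lemma 5 completes the proof. ∎

Since $\rho$ is bijective in all large degrees, we also recover the isomorphism $\mathrm{HH}^{\ge d}(A)\cong\mathrm{HH}^{\ge d}(C)$ for $d\gg0$ of [Q1, Theorem 5(1)].
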